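\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath}
\usepackage{latexsym}

\title{Optimal stability for the Logarithmic Minkowski problem in the case of centered convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\mbox{ $\Box$}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{coro}[lemma]{COROLLARY}
\newtheorem{prop}[lemma]{PROPOSITION}

\begin{document}

\maketitle

\begin{abstract}
Under a quantitative strict subspace concentration condition, a convex body in $\R^n$ with centroid at the origin is shown to be a H\"older continuous function of its cone-volume measure, with exponent $\frac1{n-1}$ for the Hausdorff and Wasserstein distances. The exponent is optimal for every $n\geq 2$, no symmetry is required, and the constant is polynomial in the parameters of the condition.
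\end{abstract}

\section{Introduction}

The Minkowski problem asks for a convex body $K\subset\R^n$, $n\geq 2$, with prescribed surface area measure $S_K$ (see Schneider \cite{Sch14}, our reference for convex geometry). In Lutwak's $L_p$ version \cite{Lut93}, one prescribes $h_K^{1-p}dS_K$, where $h_K$ is the support function. The case $p=0$ goes back to Firey \cite{Fir74} and is called the logarithmic Minkowski problem. Its datum is the cone-volume measure $dV_K=\frac1n h_K\,dS_K$, whose total mass is the volume $V(K)$. If $\mu$ has density $f$, then $V_K=\mu$ means that $h=h_K$ is an Alexandrov solution of the Monge-Amp\`ere equation
\begin{equation}
\label{Monge}
h\det(\nabla^2h+h\,I)=nf\qquad\mbox{on }S^{n-1}.
\end{equation}

Existence of solutions was characterized by B\"or\"oczky, Lutwak, Yang, Zhang \cite{BLYZ13} for even measures, and by B\"or\"oczky, Kalantzopoulos \cite{BoK} for measures invariant under a Coxeter group without non-zero fixed points. In general the solution is not unique (see Chen, Li, Zhu \cite{CLZ19}). The natural class for uniqueness and stability is that of the {\it centered} bodies, whose centroid is the origin $o$. According to B\"or\"oczky, Henk \cite{BoH16}, a centered $K$ satisfies
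\begin{equation}
\label{scc}
V_K(L\cap S^{n-1})\leq\frac{\dim L}{n}\cdot V(K)
\end{equation}
for every linear subspace $L$.

We write $B^n$ for the unit ball, $d_\infty(K,C)=\|h_K-h_C\|_\infty$ for the Hausdorff distance, and $\Psi(L,\varrho)$ for the set of unit vectors within Euclidean distance $\varrho$ of $L\cap S^{n-1}$. The Wasserstein distance $d_W(\mu,\nu)$ of probability measures on $S^{n-1}$ is the supremum of $\int f\,d(\mu-\nu)$ over $1$-Lipschitz functions $f$. Requiring also $\|f\|_\infty\leq1$ defines the distance $d_{\rm bL}$ of finite measures, which equals $d_W$ for probability measures.

Throughout, $G$ is a closed subgroup of $O(n)$, possibly the trivial one, and {\it invariant} means invariant under $G$. For $\delta,\tau\in(0,\frac12)$ and a probability measure $\mu$ on $S^{n-1}$, we consider the condition
\begin{equation}
\label{cond}
\mu(\Psi(L,\delta))\leq(1-\tau)\cdot\frac{\dim L}{n}
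\quad\mbox{for every invariant subspace }L\neq\{o\},\R^n.
\end{equation}
It is void if $G$ acts irreducibly. The condition comes from \cite{BoD}, where it is shown that some hypothesis of this type is necessary for stability, and where the following is proved.

\begin{theo}[B\"or\"oczky, De]
\label{old}
Let $G$ be a Coxeter group without non-zero fixed points. If $K$ and $C$ are invariant convex bodies of volume one, and $V_K$ and $V_C$ satisfy \eqref{cond}, then
$$
d_\infty(K,C)\leq\gamma_0\cdot d_W(V_K,V_C)^{\frac1{95n}}.
$$
Here $\gamma_0=c_0^n$ in the irreducible case and $\gamma_0=\frac{c_0^n}{\tau}\delta^{-\frac{3n}\tau}n^{\frac{12n}\tau}$ otherwise, for an absolute constant $c_0$.
\end{theo}

Stability for \eqref{Monge} with nearly constant $f$ was obtained by Hu, Ivaki \cite{HuI}. For the classical Minkowski problem, Hug, Schneider \cite{HuS02} obtained the exponent $\frac1n$. The recent paper of B\"or\"oczky, Machado, Ramos \cite{BMR} gives the exponent $\frac1{n-1}$ for that problem and also treats $1<p\neq n$, but not $p<1$.

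Uniqueness has been settled recently. OpenAI \cite{OAI} proved the logarithmic Brunn-Minkowski conjecture of \cite{BLYZ12} for origin symmetric bodies, and Liu, Sun, Xiong \cite{LSX} extended the method to centered bodies and found the equality cases. For a positive continuous $h$ on $S^{n-1}$, let
$$
[h]=\{x:\,\langle x,v\rangle\leq h(v)\mbox{ for }v\in S^{n-1}\},\qquad
{\cal F}(h)=\min_{\xi\in\R^n}\log\int_{[h]}e^{\langle\xi,x\rangle}dx.
$$
Note that ${\cal F}(h)\leq\log V([h])$, with equality if $[h]$ is centered.

\begin{theo}[Liu, Sun, Xiong]
\label{LSXtheo}
The function $t\mapsto{\cal F}(he^{tb})$ is concave for all continuous $h>0$ and $b$. If $K$ and $C$ are centered convex bodies of volume one, then $\int\log\frac{h_C}{h_K}\,dV_K\geq0$. Moreover, $V_K=V_C$ if and only if $K$ and $C$ are direct sums whose corresponding summands are dilates.
\end{theo}

Our main result is the sharp quantitative form of this uniqueness statement under condition \eqref{cond}.

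\begin{theo}
\label{main}
Let $n\geq2$, let $G\subset O(n)$ be any closed subgroup, and let $\delta,\tau\in(0,\frac12)$. If $K$ and $C$ are centered invariant convex bodies of volume one, and $V_K$ and $V_C$ satisfy \eqref{cond}, then
\begin{gather}
\label{maineq}
d_\infty(K,C)\leq(\delta\tau)^{-c}\cdot d_W(V_K,V_C)^{\frac1{n-1}},\\
\label{radii}
(\delta\tau)^c\leq h_K,h_C\leq(\delta\tau)^{-c},
\end{gather}
where $c$ depends only on $n$. If $d_W(V_K,V_C)\leq\frac{\delta\tau}{4n}$, then it is enough to assume \eqref{cond} for $V_K$.
\end{theo}

For $G=\{I\}$, no symmetry is assumed. If $G$ has no non-zero fixed point, then every invariant body is centered, so the setting of Theorem~\ref{old} is included. In that setting, the exponent $\frac1{95n}$ is replaced by $\frac1{n-1}$, and the dependence on $\frac1\tau$ becomes polynomial instead of exponential. Unlike \cite{BoD}, we do not track the dependence of the constant on $n$. In the two classes with the existence theorems quoted above, the result can be stated in terms of the data alone.

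\begin{coro}
\label{cor}
Let $G$ be $\{\pm I\}$ or a Coxeter group without non-zero fixed points. Let $\mu_1,\mu_2$ be non-trivial finite invariant Borel measures on $S^{n-1}$ such that each $\mu_i/\mu_i(S^{n-1})$ satisfies \eqref{cond}, and $d_{\rm bL}(\mu_1,\mu_2)\leq M=\min_i\mu_i(S^{n-1})$. Then the unique invariant solutions $h_1,h_2$ of the logarithmic Minkowski problem satisfy
$$
\|h_1-h_2\|_\infty\leq(\delta\tau)^{-c}M^{\frac1n}\left(\frac{d_{\rm bL}(\mu_1,\mu_2)}{M}\right)^{\frac1{n-1}},
$$
where $c$ depends only on $n$.
\end{coro}

No finite group of symmetries allows a better exponent.

\begin{theo}
\label{sharp}
For any $n\geq2$ and finite $G\subset O(n)$, there exist $\delta,\tau\in(0,\frac12)$, $\gamma>0$, and centered invariant polytopes $K$ and $C_t$ of volume one, defined for small $t>0$, such that $V_K$ and $V_{C_t}$ satisfy \eqref{cond}, and
$$
d_\infty(K,C_t)\geq t/2,\qquad d_W(V_K,V_{C_t})\leq\gamma t^{n-1}.
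$$
\end{theo}

The paper is organized as follows. Section~\ref{secshape} proves \eqref{radii}, and shows that \eqref{cond} keeps $K$ away from direct sums. Sections~\ref{secmoment} and~\ref{seclog} deduce a quadratic remainder in the logarithmic Minkowski inequality. They build on the moment coordinate method of \cite{OAI}, and on the observation of \cite{LSX} that the moment potential splits when the remainder in that method vanishes. The outcome is an $L_1$ bound of order $d_W^{1/2}$ for $h_K-h_C$. Section~\ref{secHaus} passes to the uniform norm by a test function built on all dyadic scales of the gradient of $h_K-h_C$. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{secproof}, and Theorem~\ref{sharp} in Section~\ref{secsharp}.

The letter $c$ denotes large positive constants that depend only on $n$ and may change at each occurrence. We write $|\cdot|$ for the Euclidean norm of vectors, matrices and tensors, and $X|L$ for orthogonal projection.

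\section{Bounding the shape of $K$ in terms of $V_K$}
\label{secshape}

We first extend \eqref{scc} to tubes. The idea of cutting off a rim is taken from \cite[Section~5]{BoD}.

\begin{lemma}
\label{tube}
If $K$ is centered, $B^n\subset K\subset nB^n$, $L\neq\{o\},\R^n$ is a subspace and $\varrho>0$, then
$$
V_K(\Psi(L,\varrho))\leq\left(\frac{\dim L}n+c\varrho\right)V(K).
$$
\end{lemma}
\proof We may assume that $\theta=3n\varrho$ is small. The body $K'=\{x\in K:\,x|L\in(1-\theta)(K|L)\}$ contains $(1-\theta)K$. Suppose that $y\in\partial K$ has an exterior unit normal within distance $\varrho$ of some $v\in L\cap S^{n-1}$. Then
$$
\langle y,v\rangle\geq h_K(v)-2n\varrho>(1-\theta)h_K(v).
$$
Hence the segment $[o,y]$ leaves $K'$ at an interior point of $K$, where all normals of $K'$ lie in $L$. It follows that
$$
V_{K'}(L\cap S^{n-1})\geq(1-\theta)^nV_K(\Psi(L,\varrho)).
$$
The centroid $p$ of $K'$ satisfies $|p|\leq c\theta$, so $V_{K'}\leq(1+c\theta)V_{K'-p}$. Now apply \eqref{scc} to $K'-p$.
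\proofbox

For $\eta\in(0,\frac12]$, we call an invariant convex body $Q$ with $o\in{\rm int}\,Q$ {\it $\eta$-indecomposable} if
$$
\Pi Q+(I-\Pi)Q\not\subset(1+\eta)Q
$$
for every linear, not necessarily orthogonal, projection $\Pi\neq0,I$ commuting with $G$. This property is preserved by invertible linear maps commuting with $G$.

If $K$ is centered and invariant, then by Kannan, Lov\'asz, Simonovits \cite[Theorem~4.1]{KLS},
\begin{equation}
\label{position}
K=\Phi K_0\quad\mbox{with}\quad B^n\subset K_0\subset nB^n,
\end{equation}
where $\Phi$ is a multiple of the square root of the covariance matrix of $K$. In particular, $\Phi$ is positive definite and commutes with $G$.

\begin{prop}
\label{shape}
If $K$ is centered and invariant, $V(K)=1$ and $V_K$ satisfies \eqref{cond}, then $(\delta\tau)^cB^n\subset K\subset(\delta\tau)^{-c}B^n$, and $K$ is $(\delta\tau)^c$-indecomposable.
\end{prop}
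\proof Let $r_1\leq\ldots\leq r_n$ be the eigenvalues of $\Phi$ in \eqref{position}. The measure $V_K$ is the image of $V_{K_0}/V(K_0)$ under $v\mapsto\hat v=\Phi^{-1}v/|\Phi^{-1}v|$.

If $r_i<r_{i+1}$, then the span $L$ of the first $i$ eigenvectors is invariant. By Lemma~\ref{tube}, for a suitable $\varrho=\tau/c$, the complement of $\Psi(L^\bot,\varrho)$ has normalized $V_{K_0}$ measure larger than $(1-\tau)\frac in$. Any $v$ in this complement has a component of length at least $\varrho/2$ in $L$, and hence $\hat v\in\Psi(L,\frac{2r_i}{\varrho r_{i+1}})$. Thus \eqref{cond} forces $\frac{2r_i}{\varrho r_{i+1}}>\delta$. We obtain
$$
r_n/r_1\leq\left(\frac c{\delta\tau}\right)^{n-1},
$$
and the bounds on the radii follow from $\det\Phi=1/V(K_0)$.

Next suppose that $Q=\Pi K_0+(I-\Pi)K_0\subset(1+\eta)K_0$ for a projection $\Pi$ as above. The measure $V_Q$ is concentrated on the union of the complementary invariant subspaces $L_1={\rm im}\,\Pi^T$ and $L_2=\ker\Pi^T$. As $K_0\subset Q\subset2nB^n$, \cite[Theorem~1.5]{BoD}, which rests on Hug, Schneider \cite{HuS15}, gives $d_{\rm bL}(V_{K_0},V_Q)\leq c\,d_\infty(K_0,Q)^{1/2}\leq c\sqrt\eta$. Therefore
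$$
\int{\rm dist}(v,\Phi^{-1}L_1\cup\Phi^{-1}L_2)\,dV_K(v)\leq
\frac{c\,r_n}{r_1}\int{\rm dist}(v,L_1\cup L_2)\,dV_{K_0}(v)\leq\frac{c\,r_n}{r_1}\sqrt\eta.
$$
The left hand side is at least $\delta\tau/2$ by \eqref{cond}, so $\eta\geq(\delta\tau)^c$.
\proofbox

\section{Estimates in moment coordinates}
\label{secmoment}

In this section, $d\mu=e^{-U}dx$ is an invariant probability measure on $\R^n$ with barycenter $o$, where $U$ is $C^\infty$ and $D^2U$ is bounded below by a positive multiple of $I$. No estimate will depend on that multiple. We write $\E$ for the integral with respect to $\mu$, and $\nabla^*X=\langle\nabla U,X\rangle-{\rm div}X$ for the adjoint of the gradient. A smooth compactly supported vector field satisfies Bochner's identity
\begin{equation}
\label{Bochner}
\E(\nabla^*X)^2=\E\langle D^2U\,X,X\rangle+\E\tr((DX)^2).
\end{equation}

According to \cite[Lemma~3.1]{LSX}, which builds on \cite{BeB,CEK,Kla}, there is a smooth convex $\varphi$ on $\R^n$ such that $z\mapsto x=\nabla\varphi(z)$ is a diffeomorphism of $\R^n$ carrying $e^{-\varphi}dz$ to $\mu$, the matrix $H=D^2\varphi$ is positive definite and bounded, and
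\begin{equation}
\label{moment}
\log\det H=U(\nabla\varphi)-\varphi.
\end{equation}
The function $\varphi$ is unique up to translation \cite{CEK}. We normalize it by $\nabla\varphi(o)=o$, and then it is invariant.

We identify functions of $x$ and of $z$. Derivatives of $\varphi$ are taken in $z$. For other scalar functions, subscripts, $\nabla$ and $D$ denote derivatives in $x$, while $\partial_k=\partial/\partial z_k$. The adjoint of $\partial_k$ is $\partial_k^*=x_k-\partial_k$. Repeated indices are summed, and $(H^{ij})=H^{-1}$. Let
$$
Aw=\nabla^*(H\nabla w)=\partial_a^*w_a=\langle x,\nabla w\rangle-\tr(HD^2w)=U_a\partial_aw-H^{ab}\partial_a\partial_bw.
$$
If $w$ is $C^2$, and grows at most polynomially together with its derivatives, then integration by parts gives Fathi's identity \cite{Fat}
\begin{equation}
\label{Stein}
\E\tr(HD^2w)=\E\langle x,\nabla w\rangle.
\end{equation}
We also use \cite[Lemma~3.2]{LSX}, which states that in $L_2(\mu)$,
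\begin{equation}
\label{dense}
\overline{\{A(A-1)u:\,u\in C_c^\infty(\R^n)\}}=\{1,x_1,\ldots,x_n\}^\bot.
\end{equation}

For $u\in C_c^\infty(\R^n)$, define
$$
N=(D^2u)H,\qquad M=HN,\qquad Y_j=\partial_a^*N_{aj},\qquad\chi=\nabla^*Y.
$$
The matrix $M$ is symmetric. Since $N_{aj}=\partial_ju_a$ and $\partial_j\partial_a^*=\partial_a^*\partial_j+H_{ja}$, we have $Y_j=\partial_j(A-1)u$ and $\chi=A(A-1)u$. Two integrations by parts give
\begin{equation}
\label{pair}
\E\chi w=\E\tr(MD^2w)\qquad\mbox{for }w\in C^2(\R^n).
\end{equation}
For a matrix $X$, let $|X|_H=|H^{1/2}XH^{-1/2}|$. Writing $e_1,\ldots,e_n$ for the columns of $H^{-1/2}$, we set
$$
{\cal R}(u)=\E\sum_k|\partial_{e_k}N|_H^2.
$$
The next lemma is the tensor estimate of \cite{OAI}, with a part of the remainder retained as in \cite{LSX}. We prove it in the form that we need.

\begin{lemma}
\label{tensor}
$\E\tr((DY)^2)\geq\E\tr(D^2U\,MH^{-1}M)+\frac12{\cal R}(u)$.
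\end{lemma}
\proof The matrix $D_zY=(DY)H$ is symmetric. Comparing $H^{-1/2}(D_zY)H^{-1/2}$ with $H^{1/2}(D^2u)H^{1/2}$, we get
$$
\tr((DY)^2)=|H^{-1/2}(D_zY)H^{-1/2}|^2\geq2u_{ij}\partial_iY_j-|N|_H^2.
$$
As $\partial_iY_j=M_{ij}+\partial_a^*\partial_iN_{aj}$, it follows that
$$
\E\tr((DY)^2)\geq\E|N|_H^2+2\E\,\partial_au_{ij}\,\partial_iN_{aj}.
$$
Differentiating \eqref{moment} twice in $z$ yields
\begin{equation}
\label{twice}
(H\,D^2U\,H)_{ij}=H_{ij}-AH_{ij}-H^{ak}H^{bl}\varphi_{abi}\varphi_{klj}.
\end{equation}
We contract \eqref{twice} with $O=(D^2u)H(D^2u)$ and integrate by parts. This shows that $\E\tr((DY)^2)-\E\tr(D^2U\,MH^{-1}M)$ is at least the integral of
\begin{equation}
\label{integrand}
2\partial_au_{ij}\,\partial_iN_{aj}+H^{kl}\varphi_{ijl}\,\partial_kO_{ij}+H^{ak}H^{bl}\varphi_{abi}\varphi_{klj}O_{ij}.
\end{equation}
Both \eqref{integrand} and the integrand of ${\cal R}(u)$ are unchanged by dual linear changes of $z$ and $x$, so we may assume $H=I$ at a given point. Put $T_{ijk}=u_{ijk}$, $S_{ijk}=u_{ia}\varphi_{ajk}$ and $N_{ijk}=\partial_kN_{ij}=T_{ijk}+S_{ijk}$. The three terms of \eqref{integrand} are
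$$
2|T|^2+2\langle T,S\rangle,\qquad2\langle T,S\rangle+S_{ijk}S_{jik},\qquad|S|^2,
$$
and their sum is $N_{ijk}N_{ijk}+N_{ijk}N_{jik}$. Since $N_{ijk}=N_{ikj}$, we have
$$
0\leq\sum_{i,j,k}(N_{ijk}+N_{jki}+N_{kij})^2=3N_{ijk}N_{ijk}+6N_{ijk}N_{jik}.
$$
Hence \eqref{integrand} is at least $\frac12N_{ijk}N_{ijk}$.
\proofbox

For the rest of the section we assume, for a fixed $c_*$ depending only on $n$, that
\begin{equation}
\label{Ucond}
U(x)\geq\frac{|x|^2}{c_*}-c_*\mbox{ on }\R^n,\qquad U\leq c_*\mbox{ on }\tfrac14B^n,\qquad D^2U\geq I\mbox{ outside }4nB^n.
\end{equation}
In particular, $|\nabla U(o)|\leq c$ and $1/c\leq\E|x|^2\leq c$.

\begin{lemma}
\label{Hbound}
We have $|z|/c-c\leq\varphi(z)\leq c(1+|z|^2)$ and $c^{-1}e^{-\varphi}I\leq H\leq cI$.
\end{lemma}
\proof We use the maximum principle, in the spirit of Klartag \cite{Kla}. For $\theta\in S^{n-1}$, let $H_{\theta\theta}=\langle H\theta,\theta\rangle$. Since $H^{ab}\varphi_{\theta\theta a}\varphi_{\theta\theta b}\leq H_{\theta\theta}H^{ak}H^{bl}\varphi_{ab\theta}\varphi_{kl\theta}$, formula \eqref{twice} implies
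$$
-A\log H_{\theta\theta}\geq\frac{\langle D^2U\,H\theta,H\theta\rangle}{H_{\theta\theta}}-1.
$$
Fix $\zeta\in C_c^\infty(\R^n)$ and $\alpha\in(0,\frac14)$, depending only on $n$, with $\zeta=\alpha|x|^2$ on $4nB^n$ and $D^2\zeta\geq-\frac1{2n}I$ everywhere. As $H$ is bounded, for $\varepsilon>0$ the function
$$
\log H_{\theta\theta}+\zeta(x)-\varepsilon\log(1+|x|^2)
$$
attains its maximum in $(x,\theta)$. At the maximum, $H\theta=\Lambda\theta$ for the largest eigenvalue $\Lambda$ of $H$. Applying $-A$ there, and distinguishing $|x|\leq4n$ from $|x|>4n$, we get
$$
0\geq\Lambda\langle D^2U\theta,\theta\rangle+\tr(HD^2\zeta)-c-2n\varepsilon\Lambda\geq(2\alpha-2n\varepsilon)\Lambda-c.
$$
Thus $\Lambda\leq c$ for small $\varepsilon$, and letting $\varepsilon\to0$ gives $H\leq cI$ everywhere. The lower bound on $H$ then follows from \eqref{moment} and $U\geq-c_*$.

For $\varphi$ we argue as in \cite{OAI,LSX}. If $x=\nabla\varphi(y)$, then convexity and $\varphi\geq\varphi(o)$ give $\varphi(z)-\varphi(o)\geq\langle x,z\rangle_+-\langle x,y\rangle$. We integrate against $e^{-\varphi(y)}dy$, under which $\langle x,y\rangle$ has mean $n$. Together with $H\leq cI$, this yields
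$$
|z|/c-n\leq\varphi(z)-\varphi(o)\leq c|z|^2.
$$
Finally, $\int e^{-\varphi}=1$ shows that $|\varphi(o)|\leq c$.
\proofbox

The following is a quantitative form of the splitting argument of \cite{LSX}.

\begin{prop}
\label{rigid}
For $\eta\in(0,\frac12]$, there is $\beta=\beta(n,\eta)>0$ with the following property. Let $Q$ be $\eta$-indecomposable with $\frac12B^n\subset Q\subset2nB^n$, and let $\mu$ be within total variation distance $\beta$ of a probability measure on $Q$ with density at least $1/c_*$. Then for every invariant $u\in C_c^\infty(\R^n)$ there is $\lambda\in\R$ with
$$
\E|M-\lambda H|^2\leq\eta^{-c}\,{\cal R}(u).
$$
\end{prop}
\proof We work in the variable $z$ and write ${\cal R}={\cal R}(u)$. Let $\overline H=\int_{B^n}H\,dz$. By Lemma~\ref{Hbound}, $I/c\leq\overline H\leq cI$. Hence the projections that are orthogonal for the scalar product given by $\overline H$ have norm at most some $c_1=c_1(n)\geq1$.

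Let $r=\eta/c_2$, where $c_2=c_2(n)$ is large. If $\beta$ is small, then $\mu(y+rB^n)\geq r^n/c$ for $y\in Q$. Since $e^{-\varphi}$ decays exponentially, there is $\rho\in[1,c\log\frac1\eta]$ such that
\begin{equation}
\label{reach}
Q\subset\nabla\varphi(\rho B^n)+rB^n.
\end{equation}
Let $\Omega=(2c_1\rho+1)B^n$. For small $\beta$ we also have
\begin{equation}
\label{stay}
\nabla\varphi(\Omega)\subset(1+\tfrac\eta2)Q.
\end{equation}
Indeed, otherwise $\nabla\varphi$ maps a ball of radius $\eta/c$ centered in $\Omega$ into $\R^n\setminus Q$, and then $\mu(\R^n\setminus Q)\geq\eta^ne^{-c\rho^2}$. By \eqref{stay}, $\varphi\leq c\rho$ on $\Omega$, and so
\begin{equation}
\label{onOmega}
\eta^c\leq e^{-\varphi}\leq c\quad\mbox{and}\quad\eta^cI\leq H\leq cI\quad\mbox{on }\Omega.
\end{equation}

Let $N_0=\overline H^{-1}\int_{B^n}HN\,dz$. If $\overline N$ is the mean of $N$ on $\Omega$, then $|N_0-\overline N|\leq c\int_{B^n}|N-\overline N|\,dz$. Thus \eqref{onOmega} and the Poincar\'e inequality on the ball $\Omega$ give
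\begin{equation}
\label{NN0}
\int_\Omega|N-N_0|^2dz\leq\eta^{-c}{\cal R}.
\end{equation}
The matrix $N_0$ commutes with $G$, and $\overline HN_0$ is symmetric. Therefore $N_0=\sum_{i=1}^m\lambda_i\Pi_i$, where $\lambda_1<\ldots<\lambda_m$, and the spectral projections $\Pi_i$ are $\overline H$-orthogonal and commute with $G$. We claim that
\begin{equation}
\label{spread}
(\lambda_m-\lambda_1)^2\leq\eta^{-c}{\cal R}.
\end{equation}

Assume $m\geq2$. Choose $k$ with $\lambda_{k+1}-\lambda_k\geq(\lambda_m-\lambda_1)/n$, and let $\Pi=\Pi_1+\ldots+\Pi_k$ and $\Pi'=I-\Pi$. As $HN$ is symmetric,
$$
(\lambda_j-\lambda_i)\Pi_i^TH\Pi_j=\Pi_i^T\big(H(N_0-N)-(N_0-N)^TH\big)\Pi_j.
$$
Hence \eqref{NN0} shows that the function $J=|\Pi^TH\Pi'|$ satisfies
\begin{equation}
\label{Jupper}
(\lambda_m-\lambda_1)^2\int_\Omega J^2dz\leq\eta^{-c}{\cal R}.
\end{equation}

Since $Q$ is $\eta$-indecomposable, there are $y,y'\in Q$ with $\Pi^Ty+\Pi'^Ty'\notin(1+\eta)Q$. This point has distance at least $\eta/4$ from $(1+\frac\eta2)Q$. By \eqref{reach}, choose $z,z'\in\rho B^n$ with $|\nabla\varphi(z)-y|\leq r$ and $|\nabla\varphi(z')-y'|\leq r$, and let $z''=\Pi z+\Pi'z'$. For $w\in rB^n$, the vector
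$$
\Pi^T\big(\nabla\varphi(z''+w)-\nabla\varphi(z+w)\big)+\Pi'^T\big(\nabla\varphi(z''+w)-\nabla\varphi(z'+w)\big)
$$
is within $\eta/8$ of $\nabla\varphi(z''+w)-\Pi^Ty-\Pi'^Ty'$, by $H\leq cI$ and the choice of $c_2$. By \eqref{stay}, its length is at least $\eta/8$. Now $z''-z=\Pi'(z'-z)$ and $z''-z'=\Pi(z-z')$, so
$$
\frac\eta8\leq2\rho\int_0^1\Big(J\big(z+w+t(z''-z)\big)+J\big(z'+w+t(z''-z')\big)\Big)dt.
$$
Integrating over $w\in rB^n$ gives $\int_\Omega J\,dz\geq\eta^c$. With \eqref{Jupper}, this proves \eqref{spread}.

Finally, let $g=|N-\lambda_1I|_H$. By \eqref{onOmega}, \eqref{NN0} and \eqref{spread}, $\int_\Omega g^2e^{-\varphi}dz\leq\eta^{-c}{\cal R}$. The symmetry of $HN$ gives $g^2=\tr((N-\lambda_1I)^2)$, and hence $|\partial_eg|\leq|\partial_eN|_H$ almost everywhere for all vectors $e$. The Brascamp-Lieb inequality \cite{BrL} for $e^{-\varphi}dz$ therefore yields
$$
\E(g-\E g)^2\leq\E H^{ab}\partial_ag\,\partial_bg\leq{\cal R}.
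$$
As $\int_\Omega e^{-\varphi}dz\geq1/c$, we conclude that $\E g^2\leq\eta^{-c}{\cal R}$. It remains to note that $|M-\lambda_1H|\leq cg$.
\proofbox

\section{On the Logarithmic Minkowski inequality}
\label{seclog}

The goal of this section is the following remainder term.

\begin{theo}
\label{remainder}
Let $K$ and $C$ be centered invariant convex bodies of volume one, and let $K$ be $\eta$-indecomposable. Then $b=\log\frac{h_C}{h_K}$ satisfies
$$
\left(\int_{S^{n-1}}|b|\,dV_K\right)^2\leq\eta^{-c}(1+\|b\|_\infty)\int_{S^{n-1}}b\,dV_K.
$$
\end{theo}

We use an invariant version of the regularization of \cite{OAI,LSX}. Let $\sigma$ be the uniform probability measure on $S^{n-1}$, let $h:S^{n-1}\to[\frac12,2n]$ be continuous and invariant, and let $q\geq4$. We set
$$
p_v(x)=\left(\frac{\langle x,v\rangle_+}{h(v)}\right)^q,\qquad P=\int p_v\,d\sigma(v),\qquad
{\cal F}_q(h)=\min_\xi\log\int_{\R^n}e^{-P(x)+\langle\xi,x\rangle}dx.
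$$
Jensen's inequality and the bounds on $h$ give
\begin{equation}
\label{Pbound}
|x|/c\leq P(x)^{1/q}\leq2|x|.
\end{equation}
Hence $|{\cal F}_q(h)|\leq c$, and the unique minimizer satisfies $|\xi|\leq c$. The probability measure $\mu_{q,h}$ proportional to $e^{-P+\langle\xi,x\rangle}dx$ is invariant, and its barycenter is $o$.

As $q\to\infty$, $P^{1/q}$ tends to the gauge function of $[h]$, so $e^{-P}$ tends to the indicator of $[h]$ almost everywhere. By \eqref{Pbound} and dominated convergence, ${\cal F}_q(h)\to{\cal F}(h)$, and $\mu_{q,h}$ tends in total variation to a probability measure on $[h]$ with density at least $1/c$. The same argument applies along uniformly convergent sequences of functions $h$. Thus the convergence is uniform on compact families.

Given a continuous invariant $b$ on $S^{n-1}$, let
\begin{equation}
\label{fnu}
f=q\int b(v)p_v\,d\sigma(v),\qquad d\nu(v)=q\,\E p_v\,d\sigma(v),
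\end{equation}
and let $f_0$ be the orthogonal projection of $f$ to $\{1,x_1,\ldots,x_n\}^\bot$, all with respect to $\mu_{q,h}$. Then $\nu(S^{n-1})=\E\langle x,\nabla P\rangle=n$. The function $F_q(t)={\cal F}_q(he^{tb})$ is smooth by the implicit function theorem, and differentiation gives
\begin{equation}
\label{derivatives}
F_q'(0)=\int b\,d\nu,\qquad F_q''(0)=\E f_0^2-q\int b^2d\nu.
\end{equation}
Here the minimization in $\xi$ is what replaces the variance of $f$ by $\E f_0^2$.

\begin{prop}
\label{gap}
Let $h$ range over a compact family of functions as above, with $[h]$ $\eta$-indecomposable. There is $q_0$ such that for $q\geq q_0$, all these $h$ and all continuous invariant $b$,
$$
\int b^2d\nu\leq-\eta^{-c}F_q''(0)+\frac1nF_q'(0)^2\qquad\mbox{and}\qquad F_q''(0)\leq0.
$$
\end{prop}
\proof Adding a constant to $b$ adds a linear function to $F_q$. By \eqref{derivatives}, it is therefore enough to prove that
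\begin{equation}
\label{goal}
\int b\,d\nu=0\mbox{ \ and \ }\int b^2d\nu=1\qquad\mbox{imply}\qquad\E f_0^2\leq q-\eta^c.
\end{equation}

First we smooth the measure. For $\theta\in S^{n-1}$, the function
$$
\langle D^2P(x)\theta,\theta\rangle=q(q-1)\int\left(\frac{\langle x,v\rangle_+}{h(v)}\right)^{q-2}\frac{\langle v,\theta\rangle^2}{h(v)^2}\,d\sigma(v)
$$
is convex in $x$. Restricting the integral to $\langle x,v\rangle\geq|x|/2$ shows that it is at least $1$ if $|x|\geq4n$ and $q$ is large. Let $P_\alpha$ be the convolution of $P$ with the centered Gaussian density of covariance $\alpha I$. Then $P_\alpha$ is smooth, invariant and uniformly convex, and Jensen's inequality gives $P_\alpha\geq P$ and $D^2P_\alpha\geq D^2P$. Add an affine function to $P_\alpha$ to obtain $U$ such that $d\mu=e^{-U}dx$ is a probability measure with barycenter $o$.

As $\alpha\to0$, the densities $e^{-U}$ tend locally uniformly to that of $\mu_{q,h}$, with a common Gaussian majorant. Hence it suffices to prove \eqref{goal} with $\E$, $\nu$ and $f_0$ defined by $\mu$, for all small $\alpha$. If $q$ is large and then $\alpha$ is small, $\mu$ satisfies \eqref{Ucond} and the hypotheses of Proposition~\ref{rigid} with $Q=[h]$, and $D^2U\geq D^2P$.

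Next we apply the two Cauchy-Schwarz inequalities of \cite{OAI}. By homogeneity and \eqref{Stein},
$$
(D^2p_v)x=(q-1)\nabla p_v,\quad\langle D^2p_v\,x,x\rangle=q(q-1)p_v,\quad\E\tr(HD^2p_v)=q\E p_v.
$$
For a smooth compactly supported field $X$, and for $u\in C_c^\infty(\R^n)$, we deduce using \eqref{pair} that
\begin{align}
\label{CS1}
(\E f\nabla^*X)^2&=\left(\frac q{q-1}\int b\,\E\langle D^2p_v\,x,X\rangle\,d\sigma\right)^2\leq\frac{q^2}{q-1}\E\langle D^2U\,X,X\rangle,\\
\nonumber
(\E f\chi)^2&=\left(q\int b\,\E\tr(MD^2p_v)\,d\sigma\right)^2\leq q^2\E\tr(D^2U\,MH^{-1}M).
\end{align}
Taking $X=Y$, and using \eqref{Bochner} and Lemma~\ref{tensor}, we get
$$
\E\chi^2\geq\frac1q(\E f\chi)^2+\frac12{\cal R}(u).
$$
By \eqref{dense} and averaging over $G$, there are invariant $u_k\in C_c^\infty(\R^n)$ such that the corresponding $\chi_k$ tend to $f_0$ in $L_2(\mu)$. With $a=\E f_0^2$, we obtain $\frac12\limsup{\cal R}(u_k)\leq a(q-a)/q$. Therefore $s=q-a\geq0$ and $\limsup{\cal R}(u_k)\leq2s$. Proposition~\ref{rigid} provides $\lambda_k\in\R$ with
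\begin{equation}
\label{Mk}
\limsup_{k\to\infty}\E|M_k-\lambda_kH|^2\leq\eta^{-c}s.
\end{equation}

We must show that $s\geq\eta^c$, and may assume $s\leq1$. We compare $M_k$ with a second, Euclidean, representation of $f_0$. This step is modelled on the use of Reilly's formula and trace inequalities by Kolesnikov, Milman \cite{KoM}. Choose $\psi_k\in C_c^\infty(\R^n)$ with $\nabla^*\nabla\psi_k\to f_0$ in $L_2(\mu)$. This is possible because the only $L_2(\mu)$ solutions of $\nabla^*\nabla\psi=0$ are the constants (see for example \cite{CFM}). By \eqref{Bochner} and \eqref{CS1},
$$
\limsup\E|D^2\psi_k|^2\leq a-\frac{q-1}{q^2}a^2=\frac aq\,s+\frac{a^2}{q^2}\leq2.
$$
As $\mu$ is log-concave and $\E|x|^2\leq c$, it satisfies the Poincar\'e inequality with constant $c$ (see Bobkov \cite{Bob}). Moreover $\E\nabla\psi_k=\E(x\,\nabla^*\nabla\psi_k)\to o$. Writing $\|\cdot\|_2$ for the norm of $L_2(\mu)$, we thus have $\|\nabla\psi_k\|_2\leq c$ for large $k$.

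Let $w_k=\psi_k-\lambda_k|x|^2/2$, $X_k=\nabla w_k$ and $m_k=\|X_k\|_2$. For large $k$, the bounds just obtained give
\begin{equation}
\label{DX}
|\lambda_k|\leq c(1+m_k),\qquad\|DX_k\|_2\leq c(1+m_k).
\end{equation}
According to \eqref{Stein} and \eqref{pair},
$$
m_k^2=\E\,w_k(\nabla^*\nabla\psi_k-\chi_k)+\E\tr\big((M_k-\lambda_kH)DX_k\big).
$$
The first term is $o(1)m_k$ by the Poincar\'e inequality. Hence \eqref{Mk} and \eqref{DX} yield
\begin{equation}
\label{mupper}
\limsup\frac{m_k^2}{1+m_k}\leq\eta^{-c}\sqrt s.
\end{equation}

It remains to bound $m_k$ from below. Since $\E\langle\nabla f,x\rangle=q\int b\,d\nu=0$, we have $\frac1q\E\langle\nabla f,X_k\rangle\to\frac aq\geq\frac34$. From $|\nabla p_v|\leq2qp_v^{1-1/q}$ and the Cauchy-Schwarz and Jensen inequalities, we get for large $k$
\begin{equation}
\label{trace}
\frac14\leq\left(\int b\,\E\langle\nabla p_v,X_k\rangle\,d\sigma\right)^2\leq4\,\E\big(qP^{1-2/q}|X_k|^2\big).
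\end{equation}
Let $e(x)=x/\sqrt{1+|x|^2}$. If $P^{1/q}\leq\frac12$, then $qP^{1-2/q}\leq c$. Otherwise $P^{2/q}\geq\sqrt{1+|x|^2}/c$ by \eqref{Pbound}. In both cases
$$
qP^{1-2/q}\leq c(1+\langle e,\nabla P\rangle).
$$
As $U-P$ is convex, $\langle e,\nabla P\rangle\leq\langle e,\nabla U\rangle+|\nabla U(o)|$. Finally,
$$
\E\big(\langle e,\nabla U\rangle|X_k|^2\big)=\E\,{\rm div}(|X_k|^2e)\leq nm_k^2+2m_k\|DX_k\|_2.
$$
Thus \eqref{DX} and \eqref{trace} give $1\leq cm_k(1+m_k)$, so $m_k\geq1/c$. Now \eqref{mupper} shows that $s\geq\eta^c$.
\proofbox

\noindent{\bf Proof of Theorem~\ref{remainder} }
With $V_K$ replaced by $V_K/V(K)$, the statement is unchanged when the map $\Phi^{-1}$ of \eqref{position} is applied to both bodies. We may thus assume $B^n\subset K\subset nB^n$ and $V(K)=V(C)$. Let
$$
D=\frac1{V(K)}\int b\,dV_K,\qquad\Lambda=1+\|b\|_\infty,\qquad t_0=\frac\eta{8\Lambda},\qquad h_t=h_Ke^{tb}.
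$$
For $t\in[0,t_0]$, we have $\frac12\leq h_t\leq2n$ and $e^{-\eta/8}K\subset[h_t]\subset e^{\eta/8}K$. Since $e^{\eta/4}(1+\frac\eta2)\leq1+\eta$, the body $[h_t]$ is $\frac\eta2$-indecomposable.

The function $F(t)={\cal F}(h_t)$ is concave by Theorem~\ref{LSXtheo}, and $F(0)=F(1)=\log V(K)$. Moreover $F(t)\leq\log V([h_t])$, and the latter has derivative $nD$ at $t=0$ by Aleksandrov's lemma \cite[Lemma~7.5.3]{Sch14}. Hence $0\leq F(t)-F(0)\leq nDt$ on $[0,1]$, and the one-sided derivatives of $F$ on $(0,\frac12]$ lie in $[-nD,nD]$.

For large $q$, the functions $F_q(t)={\cal F}_q(h_t)$ are concave on $[0,t_0]$, and they tend to $F$. So for $0<t_1<t_2<t_0$, we have $\limsup_q\max_{[t_1,t_2]}|F_q'|\leq nD$. Write $P_t$ and $\nu_t$ for the function and the measure associated with $h_t$. Integrating Proposition~\ref{gap} and using $t_0D\leq1$, we obtain
$$
\limsup_{q\to\infty}\int_{t_1}^{t_2}\int b^2d\nu_t\,dt\leq\eta^{-c}D+nt_0D^2\leq\eta^{-c}D.
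$$
The density of $\mu_{q,h_t}$ is at least $e^{-P_t}/c$ on $K$, so \eqref{fnu} gives
$$
\int_K\left|\frac{\partial}{\partial t}e^{-P_t}\right|dx\leq c\int|b|\,d\nu_t.
$$
We integrate over $[t_1,t_2]$, apply the Cauchy-Schwarz inequality, let $q\to\infty$, and then let $t_1\to0$ and $t_2\to t_0$. The result is
$$
V(K\setminus[h_{t_0}])\leq\eta^{-c}\sqrt{t_0D}.
$$
If $v$ is an exterior normal at $y\in\partial K$, then $ry\notin[h_{t_0}]$ for $r>e^{t_0b(v)}$. With $b_-=\max\{-b,0\}$, this implies
$$
V(K\setminus[h_{t_0}])\geq\int(1-e^{-nt_0b_-})\,dV_K\geq\frac{t_0}c\int b_-\,dV_K.
$$
Therefore $(\int b_-\,dV_K)^2\leq\eta^{-c}\Lambda D$. The theorem follows because $|b|=b+2b_-$ and $D^2\leq\Lambda D$.
\proofbox

\section{Bounding the Hausdorff distance in terms of the $L_1$ distance}
\label{secHaus}

In this section, the bodies need be neither centered nor invariant.

\begin{theo}
\label{uniform}
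If $n\geq3$, $R\geq2$, and the convex bodies $K$ and $C$ satisfy $R^{-1}B^n\subset K,C\subset RB^n$, then
$$
d_\infty(K,C)\leq R^c\left(\int|h_K-h_C|\,d(V_K+V_C)+d_{\rm bL}(V_K,V_C)^{\frac1{n-1}}\right).
$$
\end{theo}

We write $F(X,v)$ for the face of a polytope $X$ with exterior normal $v$, and $X[i]$ for $i$ copies of $X$. Recall that the mixed area measure $S(X_1,\ldots,X_{n-1})$ of polytopes is discrete, and that its mass at $v$ is the $(n-1)$-dimensional mixed volume of the faces $F(X_i,v)$.

\begin{lemma}
\label{compare}
Let $P,Q$ and $Z'\subset Z$ be polytopes containing $o$ in their interior, and let
$$
W={\rm conv}((P+Z)\cup Q),\qquad W'={\rm conv}((P+Z')\cup Q).
$$
If $(1-\kappa)W\subset Q$ for some $\kappa\in(0,1)$, then $\phi=h_W-h_Q$ and $\psi=h_W-h_{W'}$ satisfy
$$
(1-\kappa)^{2-2n}\int\phi\,dS_Q\geq\int\phi\,dS_P+\frac1n\int\psi\,dS(Z,W'[n-2]).
$$
\end{lemma}
\proof Let $X'\subset X$ be two of the bodies $Q\subset W'\subset W$, and let ${\cal C}$ be an $(n-2)$-tuple of convex bodies. For $v_i=V(X[2-i],X'[i],{\cal C})$, the Aleksandrov-Fenchel inequality gives $v_1-v_2\geq\frac{v_1}{v_0}(v_0-v_1)$. As $v_1\geq(1-\kappa)v_0$, we get
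\begin{equation}
\label{AF}
\int(h_X-h_{X'})\,dS(X',{\cal C})\geq(1-\kappa)\int(h_X-h_{X'})\,dS(X,{\cal C}).
\end{equation}
We apply \eqref{AF} repeatedly to the terms of the identity
\begin{equation}
\label{telescope}
V(X)-V(X')=\frac1n\sum_{i=0}^{n-1}\int(h_X-h_{X'})\,dS(X[i],X'[n-1-i]).
\end{equation}
With $\omega=(1-\kappa)^{n-1}$, this gives
\begin{align*}
V(W)-V(Q)&\leq\omega^{-1}\int\phi\,dS_Q,\\
V(W')-V(Q)&\geq\omega\int(\phi-\psi)\,dS_{W'}\geq\omega\int(\phi-\psi)\,dS_P,
\end{align*}
because $F(W',v)=F(P,v)+F(Z',v)$ where $\phi(v)>\psi(v)$.

Similarly, $F(W,v)=F(P,v)+F(Z,v)$ where $\psi(v)>0$. So for the pair $W'\subset W$, each integral in \eqref{telescope} is at least $\omega\int\psi\,dS_P$. The one with $i=1$ equals
$$
\int\psi\,dS(P,W'[n-2])+\int\psi\,dS(Z,W'[n-2]),
$$
and its first summand alone is at least $\omega\int\psi\,dS_P$ by \eqref{AF}. Thus
$$
V(W)-V(W')\geq\omega\int\psi\,dS_P+\frac1n\int\psi\,dS(Z,W'[n-2]).
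$$
The three volume estimates together prove the lemma.
\proofbox

\noindent{\bf Proof of Theorem~\ref{uniform} }
By approximation, we may assume that $K\neq C$ are polytopes. By symmetry, we may assume that
$$
1+m=\max\frac{h_K}{h_C}\geq\max\frac{h_C}{h_K}.
$$
Then $0<m\leq R^2$ and $d_\infty(K,C)\leq Rm$. Let
$$
\varepsilon=d_{\rm bL}(V_K,V_C),\qquad a=\frac m{2\sqrt nR^3},\qquad r=\frac a{4R^2},
$$
$$
E=\{v\in S^{n-1}:\,h_K(v)\geq(1+\tfrac m2)h_C(v)\},
$$
and let $\theta=R^{-c_3}$ for a large $c_3=c_3(n)$ chosen below. If $S_K(E)\geq\theta$, then $\int|h_K-h_C|\,dV_K\geq\frac{\theta m}{2nR^2}$, and we are done. We therefore assume $S_K(E)<\theta$, and prove that
\begin{equation}
\label{rgoal}
r^{n-1}\leq R^c\varepsilon,
\end{equation}
which suffices since $m\leq R^cr$.

\medskip\noindent{\it Step 1. Enlarging the facets with normal in $E$.}
Define $m'$ by $(1+m')^{n-1}=(1+2m)^{3n}$, so that $m'\leq R^cm$. By Minkowski's existence theorem, there is an origin symmetric polytope $Z_*$ whose surface area measure is the sum of $\theta^{-1}S_K|_E$, its reflection in $o$, and unit masses at the $2n$ coordinate directions. Its surface area is at most $2n+2$, and all its hyperplane projections have area at least $1$. Projecting along a diameter and using the isoperimetric inequality, we get ${\rm diam}\,Z_*\leq nV(Z_*)\leq c$. Hence, for large $c_3$, the polytope
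$$
P=K+m'\theta^{\frac1{n-1}}Z_*
$$
satisfies $K\subset P\subset K+rB^n$. The Brunn-Minkowski inequality, applied to the facets, shows that
\begin{equation}
\label{enlarge}
S_P\geq(1+2m)^{3n}S_K\qquad\mbox{on }E.
\end{equation}
Let $Q=\lambda C$ with $\lambda=1+m+2Rr\leq1+2m$, and let $g=h_Q-h_P$. If $v_0$ maximizes $h_K/h_C$, then
\begin{equation}
\label{gprop}
g\geq r\mbox{ on }S^{n-1},\qquad g(v_0)\leq\frac a2,\qquad g\geq\frac m{2R}>\sqrt n\,a\mbox{ on }S^{n-1}\setminus E.
\end{equation}

\medskip\noindent{\it Step 2. The test function.}
On each closed $n$-dimensional cone $\Gamma$ of the normal fan of $P+Q$, we have $h_P=\langle x_\Gamma,\cdot\rangle$ and $h_Q=\langle y_\Gamma,\cdot\rangle$ for vertices $x_\Gamma\in P$ and $y_\Gamma\in Q$. Let $\ell_j=2^{j+1}\sqrt n\,a$ for $j\geq0$. Let $\Sigma_0=\R^n$, and for $j\geq1$ let $\Sigma_j$ be the union of the cones with $|y_\Gamma-x_\Gamma|>\ell_j$. We define
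$$
Z_j=\{z\in[-a,a]^n:\,\langle z,v\rangle\leq g(v)\mbox{ for }v\in\Sigma_j\}.
$$
Only the extreme rays of the cones matter here, so $Z_j$ is a polytope. By \eqref{gprop}, for some $J$ we have
$$
rB^n\subset Z_0\subset Z_1\subset\ldots\subset Z_J=[-a,a]^n.
$$
Also $Z_0$ avoids the cap $\{z\in aB^n:\,\langle z,v_0\rangle>a/2\}$, and thus
\begin{equation}
\label{volgap}
V(Z_J)^{1/n}-V(Z_0)^{1/n}\geq a/c.
\end{equation}
We set
$$
\phi_j=\left(\tfrac12h_{Z_j}+\tfrac12h_{Z_{j+1}}-g\right)_+,\qquad\phi=\sum_{j=0}^{J-1}\frac{\phi_j}{\ell_j}.
$$
By \eqref{gprop}, $\phi$ vanishes on $S^{n-1}\setminus E$. The function $\phi_j$ vanishes on $\Sigma_{j+1}$. So on a cone $\Gamma$ with $|y_\Gamma-x_\Gamma|=\ell$, only the indices with $2\ell_j\geq\ell$ contribute, and almost everywhere on $\Gamma$,
$$
|\nabla\phi|\leq\sum_{j\geq0,\;2\ell_j\geq\ell}\frac{\ell+\sqrt n\,a}{\ell_j}\leq5.
$$
Hence $\phi$ is $5$-Lipschitz on $\R^n$, and $0\leq\phi\leq5$ on $S^{n-1}$.

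\medskip\noindent{\it Step 3. The gain at one scale.}
We apply Lemma~\ref{compare} with $Z'=Z_j$ and $Z=\frac12(Z_j+Z_{j+1})$. Then $h_W-h_Q=\phi_j\leq\sqrt n\,a$ on $S^{n-1}$. So we may take $\kappa=\frac m{2R^2}\leq\frac12\min\{1,m\}$, and $(1-\kappa)^{-1}\leq1+m$.

Let $F=F(Z_j,v)$ be a facet with $\Delta(v)=h_{Z_{j+1}}(v)-h_{Z_j}(v)>0$. It does not lie in a facet of the cube, so $v\in\Sigma_j$ and $h_{Z_j}(v)=g(v)$. Therefore $h_{P+Z'}(v)=h_Q(v)$ and $\psi(v)=\Delta(v)/2$. If $\Gamma$ is one of the cones forming $\Sigma_j$ and $v\in\Gamma$, then $F(W',v)$ contains both $x_\Gamma+F$ and $y_\Gamma$. In addition, $F(Z,v)$ contains a translate of $\frac12F$. We claim that
\begin{equation}
\label{face}
S(Z,W'[n-2])(\{v\})\geq\frac{\ell_j}{ca}\,{\cal H}^{n-1}(F).
\end{equation}
For $j=0$, this follows from the monotonicity of mixed volumes. For $j\geq1$, the face $F(W',v)$ contains a segment $T$ of length at least $\ell_j-\sqrt n\,a\geq\ell_j/2$. Since $n\geq3$, the left hand side of \eqref{face} is at least half the mixed volume of $F[n-2]$ and $T$. That mixed volume is at least
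$$
\frac{\ell_j}{2(n-1)}\,{\cal H}^{n-2}(F|T^\bot)\geq\frac{\ell_j}{2(n-1)}\cdot\frac{{\cal H}^{n-1}(F)}{2\sqrt n\,a},
$$
which proves \eqref{face}. We sum over the facets and use Minkowski's first inequality and $rB^n\subset Z_j$ to obtain
$$
\frac1{\ell_j}\int\psi\,dS(Z,W'[n-2])\geq\frac1{ca}\int\Delta\,dS_{Z_j}\geq\frac{r^{n-1}}{ca}\left(V(Z_{j+1})^{\frac1n}-V(Z_j)^{\frac1n}\right).
$$

\medskip\noindent{\it Step 4. Summing over the scales.}
Let $\Lambda=(1+m)^{2n-2}\lambda^{n-1}$, so that $\Lambda(1+m)\leq(1+2m)^{3n}\leq R^c$. The bounds of Step~3 telescope, and Lemma~\ref{compare} and \eqref{volgap} yield
$$
\Lambda\int\phi\,dS_C\geq\int\phi\,dS_P+\frac{r^{n-1}}c.
$$
On the other hand, the supremum and the Lipschitz constant of $\phi/h_C$ on $S^{n-1}$ are at most $R^c$. Using $h_K\leq(1+m)h_C$ and \eqref{enlarge}, we get
\begin{align*}
\Lambda\int\phi\,dS_C=n\Lambda\int\frac\phi{h_C}\,dV_C&\leq n\Lambda\int\frac\phi{h_C}\,dV_K+R^c\varepsilon\\
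&\leq\Lambda(1+m)\int\phi\,dS_K+R^c\varepsilon\leq\int\phi\,dS_P+R^c\varepsilon.
\end{align*}
Comparing the two estimates proves \eqref{rgoal}.
\proofbox

\section{Proof of Theorem~\ref{main}}
\label{secproof}

In the plane, Theorem~\ref{uniform} is replaced by the following standard consequence of the linearity of $K\mapsto S_K$.

\begin{lemma}
\label{plane}
If $P$ and $Q$ are centered convex bodies in $\R^2$, and $R^{-1}B^2\subset P\subset RB^2$ with $R\geq2$, then $d_\infty(P,Q)\leq R^cd_{\rm bL}(S_P,S_Q)$.
\end{lemma}
\proof The periodic extension $k$ of $\frac1{2\pi}(\pi-t)\sin t$, $t\in[0,2\pi]$, is Lipschitz, and $k''+k$ is the unit mass at $0$ minus $\frac1\pi\cos t$. As $h_P''+h_P=S_P$ and $\int v\,dS_P=o$, the convolution $k*S_P$ is the support function of a translate of $P$, and likewise for $Q$. With $d=d_{\rm bL}(S_P,S_Q)$, we obtain $d_\infty(P,Q+y)\leq cd$ for some $y\in\R^2$.

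If $cRd\leq\frac12$, then $(1-cRd)P\subset Q+y\subset(1+cRd)P$, so the centroid $y$ of $Q+y$ satisfies $|y|\leq R^cd$. Otherwise $|y|\leq R+cd\leq R^cd$.
\proofbox

\noindent{\bf Proof of Theorem~\ref{main} }
Let $\varepsilon=d_W(V_K,V_C)\leq2$. Testing with a $\frac2\delta$-Lipschitz cutoff function shows that
\begin{equation}
\label{transfer}
V_C(\Psi(L,\delta/2))\leq V_K(\Psi(L,\delta))+2\varepsilon/\delta.
\end{equation}
So if $\varepsilon\leq\frac{\delta\tau}{4n}$ and $V_K$ satisfies \eqref{cond}, then $V_C$ satisfies \eqref{cond} with $\frac\delta2$ and $\frac\tau2$. The last assertion of the theorem thus follows from the others.

By Proposition~\ref{shape}, for some $R=(\delta\tau)^{-c}\geq2$, both bodies lie between $R^{-1}B^n$ and $RB^n$ and are $R^{-1}$-indecomposable. In particular, \eqref{radii} holds.

Let $n\geq3$. The function $b=\log\frac{h_C}{h_K}$ is $2R^2$-Lipschitz on $S^{n-1}$, and hence
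$$
\int b\,dV_K+\int(-b)\,dV_C\leq2R^2\varepsilon.
$$
Both integrals are non-negative. Theorem~\ref{remainder}, applied to $(K,C)$ and to $(C,K)$, gives
$$
\int|h_K-h_C|\,d(V_K+V_C)\leq R\int|b|\,d(V_K+V_C)\leq R^c\sqrt\varepsilon.
$$
Since $\sqrt\varepsilon\leq2\varepsilon^{\frac1{n-1}}$, Theorem~\ref{uniform} yields \eqref{maineq}.

Now let $n=2$. We may assume $\varepsilon\leq R^{-c_4}$ for a large constant $c_4$, because $d_\infty(K,C)\leq R$. We first replace $C$ by a nearby body whose cone-volume measure is close to $V_K$ in the total variation norm $\|\cdot\|_{\rm TV}$.

The invariant measure $d\omega=2h_C^{-1}dV_K$ satisfies $d_{\rm bL}(\omega,S_C)\leq R^c\varepsilon$. Thus $w=\int v\,d\omega(v)$ is fixed by $G$, and $|w|\leq R^c\varepsilon$. The positive invariant measure
$$
d\omega(v)+\tfrac1\pi(|w|-\langle w,v\rangle)\,d{\cal H}^1(v)
$$
has barycenter $o$, so it is the surface area measure of a unique centered convex body, which is therefore invariant. By Lemma~\ref{plane}, this body is within $R^c\varepsilon$ of $C$. Its dilate $C'$ of area one then satisfies
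$$
d_\infty(C,C')\leq R^c\varepsilon,\qquad\|V_{C'}-V_K\|_{\rm TV}\leq R^c\varepsilon,
$$
where the second bound uses $dV_K=\frac12h_C\,d\omega$.

Let $b=\log\frac{h_{C'}}{h_K}$. Theorem~\ref{LSXtheo} gives $\int b\,dV_{C'}\leq0$, so $\int b\,dV_K\leq R^c\varepsilon\|b\|_\infty$. By Lemma~\ref{plane}, the relation $dS_K=2h_K^{-1}dV_K$, its analogue for $C'$, and Theorem~\ref{remainder},
$$
\|b\|_\infty\leq R^c\|S_{C'}-S_K\|_{\rm TV}\leq R^c\left(\varepsilon+\int|b|\,dV_K\right)\leq R^c\left(\varepsilon+\sqrt{\varepsilon\|b\|_\infty}\right).
$$
Hence $\|b\|_\infty\leq R^c\varepsilon$, and \eqref{maineq} follows.
\proofbox

\noindent{\bf Proof of Corollary~\ref{cor} }
Invariant bodies $K$ and $C$ with $V_K=\mu_1$ and $V_C=\mu_2$ exist by \cite{BLYZ13} or \cite{BoK}. They are centered, and they are unique by Theorem~\ref{main}. By scaling, we may assume $M=V(K)=1\leq V(C)$. For $\varepsilon=d_{\rm bL}(\mu_1,\mu_2)\leq1$, we have $V(C)\leq1+\varepsilon$. The body $C'=V(C)^{-1/n}C$ satisfies $d_W(V_K,V_{C'})\leq2\varepsilon$, and $d_\infty(C,C')\leq(\delta\tau)^{-c}\varepsilon$ by \eqref{radii}. It remains to apply \eqref{maineq} to $K$ and $C'$.
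\proofbox

\section{Optimality of the exponent in Theorem~\ref{main}}
\label{secsharp}

As in \cite{BoD}, we cut off vertices of a polytope.

\medskip\noindent{\bf Proof of Theorem~\ref{sharp} }
The uniform measure satisfies \eqref{cond} for $\tau=\frac14$ and small $\delta$. Let $K$ be an origin symmetric invariant polytope of volume one that is close to a ball. By \eqref{transfer}, after halving $\delta$ and $\tau$, condition \eqref{cond} holds for all bodies of volume one close enough to $K$.

Let $y$ be a vertex of $K$ of maximal norm, let $v=y/|y|$, and let
$$
K_t=\{x\in K:\,\langle x,gv\rangle\leq|y|-t\mbox{ for all }g\in G\}.
$$
For small $t$, we have removed finitely many caps of diameter $O(t)$, where the implied constants depend on $K$. So the new facets, and the parts removed from the old facets, have total area $O(t^{n-1})$. The hyperplanes of the old facets are unchanged, and hence $\|V_{K_t}-V_K\|_{\rm TV}=O(t^{n-1})$.

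The volume and the centroid change by $O(t^n)$, and the centroid of $K_t$ is fixed by $G$. Let $C_t$ be the centered homothetic copy of $K_t$ of volume one. It is invariant, $d_W(V_K,V_{C_t})=O(t^{n-1})$, and $h_K(v)-h_{C_t}(v)\geq t-O(t^n)\geq t/2$.
\proofbox

In \cite{BoD}, cutting simplices of volume $\varepsilon$ off a cube is said to give a Wasserstein distance of order $\varepsilon$, which would suggest the exponent $\frac1n$. However, the new facets carry cone volume of order $\varepsilon^{\frac{n-1}n}$, and their normals stay at a fixed distance from those of the cube. The Wasserstein distance in that example is therefore of order $\varepsilon^{\frac{n-1}n}$, in agreement with Theorem~\ref{main}.

\end{document}
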